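\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}
\setlist[enumerate,1]{font=\normalfont,label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
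\newcommand{\cU}{\mathcal{U}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\hb}{\heartsuit^b}
\newcommand{\num}{\mathrm{num}}

\title{Lifting stability conditions to geometric and categorical resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chou showed that two torsion pairs govern the lifting of stability conditions along a Verdier quotient, and constructed them for three classes of birational morphisms.
We prove that they exist for every bounded heart on the kernel whenever the quotient is given by a derived pushforward, or is a Hom-finite quotient of a smooth and proper category and carries a stability condition.
Chou's product decomposition therefore holds in all these cases.

We use this to construct, for every complex projective scheme, a smooth and proper categorical resolution to which all stability conditions lift.
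For stability conditions with a mass--Hom bound, we also determine exactly which lifts to a smooth projective variety are limits of Bridgeland stability conditions.
\end{abstract}

\section{Introduction}

Let $\cN$ be a thick subcategory of a triangulated category $\cD$.
A weak stability condition $\tau=(Z,\cB)$ on $\cD$ with massless subcategory $\cN$ induces a bounded heart on $\cN$ and a Bridgeland stability condition $\tau^\flat$ on $\cD/\cN$. This defines a map
\begin{equation}\label{eq:product}
\Stab^{\mathrm w}_\Lambda(\cD,\cN)\longrightarrow\hb(\cN)\times\Stab_\Lambda(\cD/\cN),\qquad \tau\longmapsto(\cB\cap\cN,\tau^\flat),
\end{equation}
where $\hb(\cN)$ is the discrete set of bounded hearts on $\cN$.

Suppose that $\cD/\cN$ has a stability condition.
By the main results of Chou \cite[Theorems 1.1--1.3]{Cho26}, the map \eqref{eq:product} is a homeomorphism exactly when the two halves of every bounded $t$-structure on $\cN$ extend to torsion pairs in $\cD$.
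Chou verifies this for contractions of curves to finitely many points, blowups of nodes, and smooth blowups.
In each case the proof uses either an admissible kernel or a heart on the kernel which is the module category of a finite-dimensional algebra.

In this article we show that no such description of the kernel is needed.
For smooth and proper categories, the torsion-pair condition turns out to be a finiteness property of the quotient alone.

\begin{theorem}\label{thm:main1}
Let $\cD$ be smooth and proper over a field, and let $\cN\subseteq\cD$ be thick, with $\hb(\cN)\neq\varnothing$ and $\Stab_\Lambda(\cD/\cN)\neq\varnothing$. The following are equivalent:
\begin{enumerate}
\item $\cD/\cN$ is Hom-finite.
\item For some $\cH\in\hb(\cN)$, every $\sigma\in\Stab_\Lambda(\cD/\cN)$ has a lift with heart $\cH$ on $\cN$.
\item The map \eqref{eq:product} is a homeomorphism.
\end{enumerate}
\end{theorem}

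For the derived pushforward $f_*$, all the restrictions in \cite[Theorem 1.3]{Cho26} can be dropped.

\begin{theorem}\label{thm:main2}
Let $f\colon Y\to X$ be a projective morphism of quasi-projective schemes over a field, such that $f_*\colon\Db(Y)\to\Db(X)$ is a Verdier localization. Then
\[
\Stab^{\mathrm w}_\Lambda(Y,\ker f_*)\simeq\hb(\ker f_*)\times\Stab_\Lambda(X).
\]
\end{theorem}

Here $Y$ may be singular, $f$ need not be birational, and the fibers may have any dimension.
In characteristic zero, the theorem applies to every projective resolution of a quasi-projective variety of klt type, by \cite[Corollary 1.3]{Lan26}.
It also shows that all stability conditions on a quasi-projective threefold with rational singularities lift to every projective resolution; see Corollary \ref{cor:existence}.

By Theorem \ref{thm:main2}, either all stability conditions lift or none does, according to whether the kernel has a bounded $t$-structure.
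If categorical resolutions are allowed, we can always arrange the first alternative, whatever the singularities.

\begin{theorem}\label{thm:main3}
Let $X$ be any projective scheme over $\mathbb C$. There are a smooth and proper category $\cD$ and a Verdier localization $\pi\colon\cD\to\Db(X)$ such that:
\begin{enumerate}
\item $\cD$ has a semiorthogonal decomposition into derived categories of smooth projective varieties, and $\pi$ has a fully faithful left adjoint on $\Perf(X)$;
\item $\hb(\ker\pi)\neq\varnothing$, and \eqref{eq:product} is a homeomorphism for $\cN=\ker\pi$.
\end{enumerate}
In particular, every stability condition on $X$ descends from a weak stability condition on $\cD$.
\end{theorem}

We then turn to the question of which lifts $\sigma^\sharp_\cH$ are limits of Bridgeland stability conditions.
For ADE surfaces whose minimal resolution is a K3 surface, all lifts of numerical stability conditions are such limits \cite[Theorem 1.4]{Cho26}.
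We obtain a criterion in every dimension for stability conditions with a mass--Hom bound. This class includes the distinguished components constructed on all projective schemes in \cite{LLL26}.

\begin{theorem}\label{thm:main4}
Let $f\colon Y\to X$ be a morphism of complex projective schemes, with $Y$ smooth and $f_*$ a Verdier localization.
Let $\sigma\in\Stab_\num(X)$ have a mass--Hom bound. For $\cH\in\hb(\ker f_*)$, the following are equivalent:
\begin{enumerate}
\item $\sigma^\sharp_\cH$ lies in the closure of $\Stab_\num(Y)$.
\item $\cH$ has finite length, and no nonzero object of $\cH$ is numerically trivial on $Y$.
\item $\sigma^\sharp_\cH$ is the limit, as $\epsilon\to0$, of a continuous family $\sigma_\epsilon\in\Stab_\num(Y)$ with the same heart as $\sigma^\sharp_\cH$.
\end{enumerate}
\end{theorem}

Condition (ii) holds for every heart on the kernel of the minimal resolution of any ADE surface.
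It holds for the standard heart in the case of rational surface singularities and of small resolutions of threefolds with rational singularities; see Corollary \ref{cor:boundary}.

Two questions are left open.
We do not know whether $\hb(\ker f_*)$ is always nonempty in Theorem \ref{thm:main2} when $f$ has fibers of dimension at least three.
We also do not know whether the mass--Hom bound can be removed from Theorem \ref{thm:main4}; Chou's theorem for K3 surfaces does not need it.

\subsection{Related works}
We take the lifting construction from \cite{Cho26}.
Theorem 4.2 there produces the torsion pairs in relative dimension one, where the standard $t$-structure restricts to the kernel.
Our proof uses approximations instead. The passage from approximations to torsion pairs goes back to Keller and Vossieck \cite{KV88}, and the idempotent argument in Lemma \ref{lem:approx} follows Neeman \cite{Nee10}.

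When $f_*\cO_Y\simeq\cO_X$, the functor $f_*$ is a localization in relative dimension one by \cite{BKS18}, and in relative dimension two by Shen and Sun \cite{SS26}, who use a $t$-structure of Fiorot \cite{Fio21}.
For the existence of $t$-structures on admissible subcategories, see \cite{KLP26}.

Kuznetsov and Lunts \cite{KL15} construct categorical resolutions by gluing, and Efimov \cite{Efi20} proves that $\Db(X)$ is a localization of a smooth and proper category.
We also glue along thickened blowup centers. The new point in Theorem \ref{thm:main3} is the compatible bounded $t$-structure.
A categorical resolution with $t$-exact pushforward is constructed for simple normal crossing varieties in \cite{SNC26}.

Deformations of stability conditions with massless objects are studied in \cite{BPPW22}, and families on small resolutions of nodal threefolds are constructed in \cite{Arr26}.
Mass--Hom bounds were introduced in \cite{HLR25}.
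The last step in the proof of Theorem \ref{thm:main4} is Chou's deformation argument. Our contribution is Lemma \ref{lem:estimate}, which replaces an estimate obtained in \cite{Cho26} from Serre duality on a K3 surface.

\subsection{Plan of the paper}
After recalling the lifting construction in Section 2, we prove Theorems \ref{thm:main1} and \ref{thm:main2} in Section 3.
Sections 4 and 5 are independent of each other and prove Theorems \ref{thm:main3} and \ref{thm:main4}.

\paragraph{Conventions.}
Pullbacks, pushforwards and tensor products are derived.
The superscripts in $\mathrm D^{\leq n}$ and $\mathrm D^{\geq n}$ refer to the standard $t$-structure.
The orthogonals $S^\perp$ and ${}^\perp S$ refer to morphisms of degree zero only.
In Sections 4 and 5 the base field is $\mathbb C$.

\section{Preliminaries}

Let $\pi\colon\cD\to\cD/\cN$ be the quotient by a thick subcategory.
Fix a surjection from $\mathrm K(\cD/\cN)$ to a lattice $\Lambda$ of finite rank, and use the induced class map on $\cD$.
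All stability conditions satisfy the support property.

Weak stability conditions are understood as in \cite[Section 2]{Cho26}: the central charge may vanish on nonzero objects of the heart, and such objects have phase $1$.
They generate the massless subcategory, and $\Stab^{\mathrm w}_\Lambda(\cD,\cN)$ consists of the conditions for which this subcategory is $\cN$.
The topology is given by central charges and by the distance between slicings \cite[Section 6]{Bri07},
\[
d_{\mathrm{sl}}(\mathcal P,\mathcal Q)=\inf\{\delta\mid\mathcal Q(\phi)\subseteq\mathcal P([\phi-\delta,\phi+\delta])\text{ for all }\phi\}.
\]

For $\cH\in\hb(\cN)$, with $t$-structure $(\cN^{\leq0},\cN^{\geq0})$, the \emph{torsion-pair condition} has two parts:
\begin{enumerate}
\item[(T1)] Each $E\in\cD$ fits into a triangle $N\to E\to E'$ with $N\in\cN^{\leq0}$ and $E'\in(\cN^{\leq0})^\perp$.
\item[(T2)] Each $E\in\cD$ fits into a triangle $E'\to E\to N$ with $E'\in{}^\perp(\cN^{\geq0})$ and $N\in\cN^{\geq0}$.
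\end{enumerate}
Passing to $\cD^{\mathrm{op}}$ exchanges them.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and Section 3]{Cho26}}]\label{thm:chou}
Let $\cH\in\hb(\cN)$.
\begin{enumerate}
\item If $\cH$ satisfies the torsion-pair condition and $\cA\in\hb(\cD/\cN)$, then
\[
\cB=\Per(\cA,\cH):=\pi^{-1}(\cA)\cap{}^\perp(\cN^{\geq1})\cap(\cN^{\leq-1})^\perp
\]
is a bounded heart on $\cD$ with $\cB\cap\cN=\cH$ and $\pi(\cB)=\cA$.
Both $(\cH,\cB\cap\cH^\perp)$ and $(\cB\cap{}^\perp\cH,\cH)$ are torsion pairs in $\cB$.
\item If moreover $\sigma=(Z,\cA)\in\Stab_\Lambda(\cD/\cN)$, then $\sigma^\sharp_\cH:=(Z\circ\pi,\cB)$ lies in $\Stab^{\mathrm w}_\Lambda(\cD,\cN)$ and descends to $\sigma$.
The Harder--Narasimhan factors of an object $E\in\cB\cap\cH^\perp$ lie in $\cH^\perp$ and map to those of $\pi E$.
\item Suppose that $\Stab_\Lambda(\cD/\cN)\neq\varnothing$.
Then $\cH$ satisfies the torsion-pair condition if and only if every $\sigma$ has a lift with heart $\cH$ on $\cN$.
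All bounded hearts on $\cN$ satisfy it if and only if \eqref{eq:product} is a homeomorphism.
\end{enumerate}
\end{theorem}

We also need a standard comparison of morphisms; compare \cite{IY20}.

\begin{lemma}\label{lem:hom}
If $E\in{}^\perp(\cN^{\geq q})$ and $F\in(\cN^{\leq q})^\perp$, then $\Hom(E,F)\to\Hom(\pi E,\pi F)$ is bijective.
\end{lemma}
\begin{proof}
A morphism from $E$ to $N\in\cN$ factors through $\tau^{\leq q-1}N$.
A morphism $E\to F$ killed by $\pi$ therefore factors through $\cN^{\leq q-1}$, and is zero.
Likewise, any roof $E\leftarrow E'\to F$ can be refined so that $N=\cone(E'\to E)$ lies in $\cN^{\leq q-1}$.
Then $\Hom(N[-1],F)=0$, so $E'\to F$ factors through $E$.
\end{proof}

A $k$-linear category $\cD$ is \emph{smooth and proper} if $\cD=\Perf(R)$ for a dg algebra $R$ which has finite-dimensional total cohomology and is perfect as a bimodule.
Such a category has a Serre functor $\mathbb S$. We write $G$ for the generator $R$.

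For a class of objects $S$, let $[S]_d$ denote the direct summands of iterated extensions of at most $d$ objects, each a finite direct sum of objects of $S$. No shifts are allowed here.

\begin{lemma}\label{lem:ghost}
\begin{enumerate}
\item If each morphism in $E_0\to\dots\to E_d$ is killed by $\Hom(S,-)$, then the composite is killed by $\Hom(K,-)$ for all $K\in[S]_d$.
\item Let $\cD$ be smooth and proper. There are $c,d\geq0$ such that any $K\in\cD$ with $\Hom(G,K[i])=0$ for $i\notin[a,b]$ lies in $[\{G[-i]\mid a-c\leq i\leq b+c\}]_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the ghost lemma (see \cite{Rou08}), and follows by induction on $d$.
For (ii), the diagonal bimodule is a summand of an iterated extension of $d$ bimodules $(R\otimes_kR)[j]$ with $|j|\leq c$, for some $c,d$.
Tensor with $K$ over $R$, and use $K\otimes_kR\simeq\bigoplus_i\Hom(G,K[i])\otimes_kG[-i]$.
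\end{proof}

\section{The torsion-pair condition}

We first give a criterion which makes no reference to a heart on $\cN$, and then verify it in our two settings.

\subsection{Approximations}
Let $\cU\subseteq\cN$ be a class of objects.
By a \emph{$\cU$-approximation} of $E\in\cD$ we mean a morphism $N\to E$, with $N\in\cN$, through which all morphisms from objects of $\cU$ to $E$ factor.
We do not require $N\in\cU$.

\begin{lemma}\label{lem:approx}
Let $\cH\in\hb(\cN)$ and $q\in\mathbb Z$. If every object of $\cD$ has an $\cN^{\leq q}$-approximation, then $\cH$ satisfies {\rm(T1)}.
\end{lemma}
\begin{proof}
By shifting we may take $q=1$. By truncating we may take the sources of the approximations in $\cN^{\leq1}$.

Given $E$, choose such approximations $a\colon N_0\to E$ and $N_1\to\fib(a)$.
Let $c\colon N_0\to N$ be the cone of the composite $N_1\to N_0$.
Then $a=bc$ for some $b\colon N\to E$. Since $N\in\cN^{\leq1}$, we have $b=ar$ for some $r\colon N\to N_0$.
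Thus $e:=rc$ satisfies $ae=a$.

Suppose that $K\in\cN^{\leq1}$ and that $g\colon K\to N_0$ satisfies $ag=0$.
Then $g$ factors through $\fib(a)$, hence through $N_1$, so $eg=0$.
Taking $g=1-e$ shows that $e$ is idempotent.
A category with a bounded $t$-structure is idempotent complete \cite{LC07}, so $e$ has an image $M\in\cN^{\leq1}$.
By the two properties of $e$, the map $\Hom(K,M)\to\Hom(K,E)$ is bijective for all $K\in\cN^{\leq1}$.

It follows that $\Hom(K,\tau^{\leq0}M)\to\Hom(K,E)$ is bijective for $K\in\cN^{\leq0}$ and injective for $K\in\cN^{\leq1}$.
The cone of $\tau^{\leq0}M\to E$ therefore lies in $(\cN^{\leq0})^\perp$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $T\in\cD$, and set
\[
\cU_T:=\{K\in\cN\mid\Hom(K,T[i])=0\text{ for all }i<0\}.
\]
Assume that each $K\in\cN$ satisfies $\Hom(K,T[i])=0$ for $i\ll0$, and that each object of $\cD$ has a $\cU_T$-approximation.
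Then every $\cH\in\hb(\cN)$ satisfies {\rm(T1)}.
\end{proposition}
\begin{proof}
Take a $\cU_T$-approximation $N\to T$, and choose $q$ with $N\in\cN^{\geq q}$.
By Lemma \ref{lem:approx}, it is enough to show that $\cN^{\leq q}\subseteq\cU_T$.

Let $K\in\cN^{\leq q}$ have a nonzero morphism to some $T[i]$, and take $i$ minimal.
Then $K[-i]$ belongs to $\cU_T$ and has a nonzero morphism to $T$, hence also to $N$.
Since $K[-i]\in\cN^{\leq q+i}$, this forces $i\geq0$. Thus $K\in\cU_T$.
\end{proof}

\subsection{Smooth and proper categories}

Together with Theorem \ref{thm:chou}(iii), the next result proves Theorem \ref{thm:main1}.

\begin{theorem}\label{thm:smooth}
Let $\cD$ be smooth and proper, and suppose that $\cN$ and $\cD/\cN$ have bounded $t$-structures. The following are equivalent:
\begin{enumerate}
\item $\cD/\cN$ is Hom-finite.
\item Every $\cH\in\hb(\cN)$ satisfies the torsion-pair condition.
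\item Some $\cH\in\hb(\cN)$ satisfies the torsion-pair condition.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): The hypotheses pass to $\cD^{\mathrm{op}}$, so we only prove (T1).
We apply Proposition \ref{prop:test} to $T=\mathbb SG$. Its first assumption holds by properness.
By Serre duality and Lemma \ref{lem:ghost}(ii),
\[
\cU_T\subseteq[S]_d,\qquad\text{where } S=\{G[-i]\mid i\leq c\}.
\]

The localization theorem \cite{Nee92} gives a functorial triangle $\Gamma E\to E\to LE$ in $\Ind\cD=\mathrm D(R)$, with $\Gamma E\in\Ind\cN$ and $LE\in\cN^\perp$.
For $E,F\in\cD$, we have $\Hom(F,LE)=\Hom(\pi F,\pi E)$, and every morphism $F\to\Gamma E$ factors through an object of $\cN$.

The spaces $\Hom(\pi G,\pi E[i])$ are finite-dimensional. They vanish for $i\ll0$, because $\cD/\cN$ has a bounded $t$-structure.
Hence $\bigoplus_{i\leq c}\Hom(G[-i],\Gamma E)$ is finite-dimensional, and all morphisms from $S$ to $\Gamma E$ factor through a single morphism $N\to\Gamma E$ with $N\in\cN$.
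Put $E_1:=\cone(N\to E)\in\cD$.
The triangle $N\to\Gamma E\to\Gamma E_1$ shows that $\Hom(S,-)$ kills $\Gamma E\to\Gamma E_1$.

Repeating the construction gives $E\to E_1\to\dots\to E_d$, with all cones in $\cN$.
A morphism from $K\in\cU_T$ to $E$ lifts to $\Gamma E$, and this lift becomes zero in $\Gamma E_d$ by Lemma \ref{lem:ghost}(i).
So $\fib(E\to E_d)\to E$ is a $\cU_T$-approximation.

(ii) $\Rightarrow$ (iii) is clear. For (iii) $\Rightarrow$ (i), let $E,F\in\cD$.
Take the triangle $E'\to E\to N$ of (T2), and choose $q\geq0$ with $N\in\cN^{\leq q-1}$. Then $E\in{}^\perp(\cN^{\geq q})$.
By (T1), there is $F'\in(\cN^{\leq q})^\perp$ with $\pi F'\simeq\pi F$.
Lemma \ref{lem:hom} identifies $\Hom(\pi E,\pi F)$ with the finite-dimensional space $\Hom(E,F')$.
\end{proof}

\subsection{Derived pushforward}

\begin{theorem}\label{thm:push}
For $f$ as in Theorem \ref{thm:main2}, every bounded heart on $\cN=\ker f_*$ satisfies the torsion-pair condition in $\Db(Y)$.
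\end{theorem}
\begin{proof}
Grothendieck duality is an anti-autoequivalence of $\Db(Y)$ preserving $\cN$. It therefore suffices to prove (T2) for every heart.

First, the unit $P\to f_*f^*P$ is invertible for perfect $P$.
Indeed, $f^*P\in{}^\perp\cN$, so
\[
\Hom(f_*f^*P,f_*E)=\Hom(f^*P,E)=\Hom(P,f_*E)
\]
for all $E\in\Db(Y)$, and $f_*$ is essentially surjective.

Embed $Y$ in $\mathbb P^r$, and set $T:=\bigoplus_{l=0}^r\cO_Y(-l)$.
For each $K\in\Db(Y)$ we have $\Hom(T,K[i])=0$ for $i\ll0$.
We claim that if this vanishing holds for all $i<0$, then $K\in\mathrm D^{\geq-r}$.
For $m>r$, Beilinson's resolution represents $\cO(-m)$ by a complex in degrees $0,\dots,r$ whose terms are sums of summands of $T$.
Hence $\Hom(\cO_Y(-m),K[i])=0$ for $i<-r$.
The lowest cohomology sheaf of a nonzero $K$ has sections after a large twist, and the claim follows.

By Proposition \ref{prop:test} for the opposite category, it remains to find for each $E$ a morphism $E\to N$, with $N\in\cN$, through which all morphisms to objects $K\in\cN\cap\mathrm D^{\geq-r}$ factor.
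Choose a perfect complex $P$ and a morphism $P\to f_*E$ with cone in $\mathrm D^{\leq-r-1}$. Put
\[
E_1:=\cone(f^*P\to E),\qquad E_2:=\tau^{\geq-r}E_1.
\]
Then $f_*E_1\in\mathrm D^{\leq-r-1}$ and $f_*E_2\in\mathrm D^{\geq-r}$, so $f_*$ kills $E_1\to E_2$.
Since $f_*$ is a Verdier localization, this morphism factors as $E_1\to N\to E_2$ with $N\in\cN$.

A morphism $E\to K$ as above factors through $E_1$, because $\Hom(f^*P,K)=0$.
It then factors through $E_2$, because $K\in\mathrm D^{\geq-r}$. Hence it factors through $E\to N$.
\end{proof}

Theorem \ref{thm:main2} follows by Theorem \ref{thm:chou}(iii). If $\Stab_\Lambda(X)$ or $\hb(\cN)$ is empty, both sides are empty.

\begin{corollary}\label{cor:existence}
Let $f\colon Y\to X$ be a composite of projective morphisms $g$ of quasi-projective schemes, each with $g_*\cO\simeq\cO$ and with fibers of dimension at most two.
Then $\hb(\ker f_*)\neq\varnothing$, and every stability condition on $X$ lifts to $Y$ with any prescribed heart on $\ker f_*$.
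\end{corollary}
\begin{proof}
By \cite[Theorem 1.0.2 and Section 3]{SS26}, each $g_*$ is a Verdier localization and is $t$-exact for suitable bounded $t$-structures.
The kernel of a $t$-exact functor is closed under truncation, so $\hb(\ker g_*)\neq\varnothing$.
By Theorems \ref{thm:push} and \ref{thm:chou}(i), we can lift $\Coh(X)$ along each factor in turn.
This makes the localization $f_*$ $t$-exact, so $\hb(\ker f_*)\neq\varnothing$. Now apply Theorem \ref{thm:main2}.
\end{proof}

\section{Categorical resolutions}

In this section, categories and functors are enhanced: we work with $\mathbb C$-linear stable $\infty$-categories.
We build the resolution from morphisms of relative dimension at most one.
Each step needs a different $t$-structure from the one produced by the previous step, and Theorem \ref{thm:smooth} allows us to make this change.

\subsection{Resolutions with a compatible heart}

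\begin{definition}
A \emph{$t$-resolution} of a projective scheme $X$ is an exact functor $\pi\colon\cD\to\Db(X)$ with the following properties:
\begin{enumerate}
\item[(R1)] $\cD$ is smooth and proper, and has a semiorthogonal decomposition into derived categories of smooth projective varieties.
\item[(R2)] For each $P\in\Perf(X)$, there are $\pi^*P\in\cD$ and an isomorphism $P\to\pi\pi^*P$ inducing $\RHom(\pi^*P,D)\simeq\RHom(P,\pi D)$ for all $D\in\cD$.
\item[(R3)] $\pi$ is $t$-exact for some bounded $t$-structure on $\cD$ and the standard one on $\Db(X)$.
\item[(R4)] For every smooth projective $T$, the functor $\Fun(\Db(T),\cD)\to\Fun(\Db(T),\Db(X))$ is surjective on Grothendieck groups.
\end{enumerate}
\end{definition}

The target in (R4) is $\Db(T\times X)$, by \cite{BNP17}.
The first part of the next lemma is the truncation argument of \cite{BKS18,SS26}.

\begin{lemma}\label{lem:localization}
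Let $\pi$ be a $t$-resolution.
\begin{enumerate}
\item $\pi$ is a Verdier localization, and $\hb(\ker\pi)\neq\varnothing$.
\item For each $\cA\in\hb(\Db(X))$, there is $\cB\in\hb(\cD)$ with $\pi(\cB)=\cA$.
\item If $\cC$ satisfies {\rm(R1)}, then every exact functor $\cC\to\Db(X)$ factors through $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $t$-structure of (R3) restricts to $\ker\pi$.
For $A\in\Db(X)\cap\mathrm D^{\geq-n}$, choose a perfect $P$ with $\tau^{\geq-n}P\simeq A$, and put $Q:=\tau^{\geq-n}\pi^*P$.
Then $\pi Q\simeq A$, so $\pi$ is essentially surjective. For $D\in\cD^{\geq-n}$, the functor $\pi$ induces a bijection
\[
\Hom(Q,D)=\Hom(\pi^*P,D)=\Hom(P,\pi D)=\Hom(A,\pi D).
\]
Given $D,D'\in\cD$, take $A=\pi D$ and $n\gg0$. We obtain a morphism $Q\to D$ with cone in $\ker\pi$.
Every morphism $\pi D\to\pi D'$ comes from a roof $D\leftarrow Q\to D'$, and every morphism $D\to D'$ killed by $\pi$ vanishes on $Q$.
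Thus $\cD/\ker\pi\to\Db(X)$ is fully faithful.

(ii) Since $\Db(X)$ is Hom-finite, this follows from (i) and Theorems \ref{thm:smooth} and \ref{thm:chou}(i).

(iii) As $\cC$ is smooth and proper, $\Fun(\cC,-)$ is the idempotent-completed tensor product with $\cC^{\mathrm{op}}$. This preserves Verdier localizations up to direct summands \cite[Proposition 1.6.3]{Dri04}.
The functors factoring through $\pi$ therefore form a dense triangulated subcategory of $\Fun(\cC,\Db(X))$.
Their classes generate the Grothendieck group, by (R4) and additivity in semiorthogonal decompositions of $\cC$.
A dense triangulated subcategory with this property is the whole category \cite[Theorem 2.1]{Tho97}.
\end{proof}

\subsection{Gluing}

\begin{definition}
An \emph{elementary step} over a projective scheme $X$ consists of a closed subscheme $j\colon Z\to X$ with ideal $I$, a morphism $f\colon Y\to X$ from an integral projective scheme, a line bundle $L$ on $Y$, and a surjection $\alpha\colon H^0(f^*I)\to L$, such that:
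\begin{enumerate}
\item $f$ has fibers of dimension at most one and is an isomorphism over $X\setminus Z$;
\item $\ker\alpha$ is a torsion sheaf, and the adjoint morphism $I\to f_*L$ is an isomorphism in $\Db(X)$.
\end{enumerate}
\end{definition}

Fix an elementary step for the rest of this subsection.

\begin{lemma}\label{lem:tilt}
There is $\cA\in\hb(\Db(Y))$ with $f_*\cA\subseteq\mathrm D^{\geq0}$ and $f_*(\cA\otimes L)\subseteq\mathrm D^{\leq0}$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ consist of the coherent sheaves $E$ with $R^1f_*(E\otimes L)=0$.
It is closed under extensions and quotients, so it is part of a torsion pair $(\mathcal T,\mathcal F)$ in the noetherian category $\Coh(Y)$.
For a vector bundle $V$ on $X$, we have $f_*(f^*V\otimes L)=V\otimes I$, so $f^*V\in\mathcal T$.
By adjunction, $R^0f_*F=0$ for all $F\in\mathcal F$.
The tilted heart generated by $\mathcal F[1]$ and $\mathcal T$ now has both properties.
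\end{proof}

\begin{lemma}\label{lem:square}
There are an exact functor $\varphi\colon\Db(Y)\to\Db(Z)$ and a transformation $\theta\colon f_*\to j_*\varphi$ with fiber $f_*(-\otimes L)$, such that for perfect $P$ the square
\[
\begin{tikzcd}
P\arrow[r]\arrow[d]&j_*j^*P\arrow[d,"j_*\nu_P"]\\
f_*f^*P\arrow[r,"\theta"]&j_*\varphi f^*P
\end{tikzcd}
\]
is cartesian. Here $\nu_P$ is adjoint to the composite $P\to f_*f^*P\to j_*\varphi f^*P$.
\end{lemma}
\begin{proof}
Let $\gamma\colon Y\to Y\times X$ be the graph of $f$. Write $\cO_\Gamma:=\gamma_*\cO_Y$ and $\iota:=1_Y\times j$.
The unit $\cO_\Gamma\to\iota_*\iota^*\cO_\Gamma$ has fiber $\gamma_*f^*I$, so
\[
\iota_*H^{-1}(\iota^*\cO_\Gamma)=\gamma_*\ker\bigl(H^0(f^*I)\to\cO_Y\bigr).
\]
The torsion sheaf $\ker\alpha$ maps to zero in $\cO_Y$. Hence $\gamma_*\ker\alpha=\iota_*M$ for a subsheaf $M\subseteq H^{-1}(\iota^*\cO_\Gamma)$. Set
\[
\mathcal K:=\cone\bigl(M[1]\to\tau^{\geq-1}\iota^*\cO_\Gamma\bigr)\in\Db(Y\times Z).
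\]
The long exact cohomology sequence shows that the fiber of $\cO_\Gamma\to\iota_*\mathcal K$ is the sheaf $\gamma_*(H^0(f^*I)/\ker\alpha)=\gamma_*L$.
The natural morphism from $\gamma_*f^*I$ to this fiber is the one induced by $\alpha$.

Let $\varphi$ be the integral functor with kernel $\mathcal K$, and let $\theta$ be induced by $\cO_\Gamma\to\iota_*\mathcal K$.
Then $j_*\varphi E=\cone(f_*(E\otimes L)\to f_*E)$. In particular, $\varphi$ preserves bounded coherent complexes.

The kernel $\iota^*\cO_\Gamma$ represents $j^*f_*$, so $\theta$ is adjoint to the transformation $j^*f_*\to\varphi$ given by $\iota^*\cO_\Gamma\to\mathcal K$.
The map between the horizontal fibers of the square is therefore
\[
P\otimes I\longrightarrow f_*(f^*P\otimes f^*I)\longrightarrow f_*(f^*P\otimes L)=P\otimes f_*L.
\]
This is $P$ tensored with the isomorphism $I\to f_*L$.
\end{proof}

\begin{proposition}\label{prop:glue}
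If $Y$ and $Z$ have $t$-resolutions, then so does $X$.
\end{proposition}
\begin{proof}
Denote them by $\pi_Y\colon\cD_Y\to\Db(Y)$ and $\pi_Z\colon\cD_Z\to\Db(Z)$.
By Lemma \ref{lem:localization}(iii), choose $\psi\colon\cD_Y\to\cD_Z$ and an isomorphism $\pi_Z\psi\simeq\varphi\pi_Y$.
Let $\cD$ be the category of triples $D=(E,N,u)$ with $E\in\cD_Y$, $N\in\cD_Z$ and $u\colon N\to\psi E$. Define
\[
\pi D:=f_*\pi_YE\times_{j_*\varphi\pi_YE}j_*\pi_ZN.
\]

(R1) The category $\cD$ is the gluing of $\cD_Y$ and $\cD_Z$ along the perfect bimodule $\RHom(-,\psi(-))$.
It is smooth and proper, and has these two categories as semiorthogonal components \cite[Section 4]{KL15}.

(R2) For perfect $P$, put $E_P:=\pi_Y^*f^*P$ and $N_P:=\pi_Z^*j^*P$.
Let $u_P\colon N_P\to\psi E_P$ be adjoint to $\nu_P\colon j^*P\to\varphi f^*P\simeq\pi_Z\psi E_P$, and set $\pi^*P:=(E_P,N_P,u_P)$.
Lemma \ref{lem:square} gives an isomorphism $P\to\pi\pi^*P$. The map it induces from
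\[
\RHom(\pi^*P,D)=\RHom(E_P,E)\times_{\RHom(N_P,\psi E)}\RHom(N_P,N)
\]
to $\RHom(P,\pi D)$ is an adjunction isomorphism on each of the three terms.

(R3) Give $\cD_Z$ its $t$-structure from (R3).
Give $\cD_Y$ a bounded $t$-structure lifting the heart $\cA$ of Lemma \ref{lem:tilt}; this exists by Lemma \ref{lem:localization}(ii).

The functor $D\mapsto E$ has left adjoint $E\mapsto(E,0,0)$ and right adjoint $E\mapsto(E,\psi E,1)$.
Its kernel is the image of $N\mapsto(0,N,0)$, a functor with left adjoint $D\mapsto N$ and right adjoint $D\mapsto\fib(u)$.
These form a recollement, so \cite[1.4.10]{BBD82} gives a $t$-structure
\[
\cD^{\leq0}=\{D\mid E\in\cD_Y^{\leq0},\ N\in\cD_Z^{\leq0}\},\quad
\cD^{\geq0}=\{D\mid E\in\cD_Y^{\geq0},\ \fib(u)\in\cD_Z^{\geq0}\},
\]
which is clearly bounded. The fiber product defining $\pi$ gives two triangles
\[
f_*(\pi_YE\otimes L)\to\pi D\to j_*\pi_ZN,\qquad j_*\pi_Z\fib(u)\to\pi D\to f_*\pi_YE.
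\]
By Lemma \ref{lem:tilt}, the first shows that $\pi$ is right $t$-exact, and the second that it is left $t$-exact.

(R4) We have $\pi(0,N,0)=j_*\pi_ZN$ and $\pi(E,\psi E,1)=f_*\pi_YE$.
By (R4) for $Y$ and $Z$, the image in $\mathrm K(\Db(T\times X))$ contains all pushforwards from $T\times Z$ and $T\times Y$.
These generate, by the localization sequence, since $f$ is an isomorphism over $X\setminus Z$.
\end{proof}

\subsection{Reduction to relative dimension one}

\begin{lemma}\label{lem:tower}
For an integral projective scheme $X$, there are birational morphisms $X_l\to\dots\to X_0=X$ of integral projective schemes, with fibers of dimension at most one, such that $X_l$ is smooth.
\end{lemma}
\begin{proof}
We may assume that $n=\dim X>0$.
Choose a projective resolution $W\to X$, and let $V$ be the space of sections of a very ample line bundle on $W$.
Put $s=2n+1$, and take general pairs $(a_i,b_i)\in V^2$ for $1\leq i\leq s$.
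By Bertini's theorem, the equations $a_ix_i+b_iy_i=0$ define a smooth subscheme of $W\times(\mathbb P^1)^s$.
One of its components $W'$ is birational to $W$.

If distinct points $w,w'\in W$ occur in the same fiber of $W'\to(\mathbb P^1)^s$, then $a_i(w)b_i(w')=a_i(w')b_i(w)$ for all $i$.
For fixed $w\neq w'$, this condition has codimension $s$ in $V^{2s}$.
As $s>2n$, a general choice admits no such pair. Thus $W'\to(\mathbb P^1)^s$ is finite.
Take $X_i$ to be the image of $W'$ in $X\times(\mathbb P^1)^i$ for $i\leq s$, and $X_{s+1}=W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
By Lemma \ref{lem:localization}(i) and Theorems \ref{thm:smooth} and \ref{thm:chou}, it suffices to construct a $t$-resolution.
The empty scheme and smooth schemes are resolved by the identity functor.
We use induction on $n=\dim X$.

Suppose first that $X$ is integral, and take the tower of Lemma \ref{lem:tower}.
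Each $f\colon X_{i+1}\to X_i$ is the blowup of a nonzero ideal $J$.
For $m\gg0$, Serre's theorems for the Rees algebra give $J^m\simeq f_*(J^m\cO_{X_{i+1}})$.
So $I=J^m$ and $L=J^m\cO_{X_{i+1}}$ define an elementary step with $\dim Z<n$.
Starting from $X_l$, Proposition \ref{prop:glue} gives a $t$-resolution of each $X_i$.

For general $X$ of dimension at most $n$, we use noetherian induction on closed subschemes.
Let $f\colon Y\to X$ be the inclusion of a reduced irreducible component.
The sheaf $\mathcal{H}om(\cO_Y,\cO_X)$ is nonzero at the generic point of $Y$.
For $m\gg0$, there is therefore a morphism $L:=\cO_Y(-m)\to\cO_X$ which is nonzero at that point, and hence injective.
Its image $I$ defines an elementary step with $Z\subsetneq X$.
Both $Y$ and $Z$ have $t$-resolutions, and Proposition \ref{prop:glue} applies again.
\end{proof}

\section{Boundary realization}

Let $f\colon Y\to X$, $\sigma=(Z,\cA)$ and $\cH$ be as in Theorem \ref{thm:main4}.
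Set $\cD=\Db(Y)$, $\cN=\ker f_*$ and $\cB=\Per(\cA,\cH)$. By Theorem \ref{thm:push}, $\cB$ is a bounded heart.

The lattice $\mathrm K_\num(X)$ is the quotient of $\mathrm K(\Db(X))$ by the classes orthogonal to all perfect complexes.
We write $v$ for the class map to $\mathrm K_\num(Y)$, and fix a norm on $\mathrm K_\num(Y)_{\mathbb R}$.
The \emph{mass--Hom bound} says that for each $P\in\Perf(X)$ there is $C_P>0$ with
\[
\dim\Hom(P,A)\leq C_P\,m_\sigma(A)\qquad\text{for all }A\in\Db(X),
\]
where $m_\sigma(A)$ is the sum of $|Z|$ over the Harder--Narasimhan factors of $A$.
It holds on the distinguished components by \cite[Theorem 7.5]{LLL26}, and these have the support property on $\mathrm K_\num(X)$ by \cite[Theorem 2.1]{Che26}.
For $E\in\cD$ we abbreviate $m(E):=m_\sigma(f_*E)$.

\subsection{A mass estimate}
By (T1), $\cN^{\leq0}$ is the aisle of a $t$-structure on $\cD$, in general unbounded, whose heart is $\cH$.
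We denote its truncations by $t^{\leq i},t^{\geq i}$ and its cohomology functors by $h^i\colon\cD\to\cH$.
Since $t^{\leq0}E\in\cN$, we have $h^i(E)=0$ for $i\ll0$.

The objects $G$ and $\mathbb SG$ are bounded with respect to $\cB$.
By Serre duality, the groups $\Hom(G,E[i])$ with $E\in\cB$ therefore vanish outside a fixed range of $i$.
Lemma \ref{lem:ghost}(ii) gives an object $G'\in\cD$ and an integer $d$ with
\begin{equation}\label{eq:level}
\cB\subseteq[G']_d,\qquad\text{and hence}\qquad\cA\subseteq[f_*G']_d.
\end{equation}

\begin{lemma}\label{lem:estimate}
Suppose that $\cH$ has finite length. Then it has finitely many simple objects, and there is $K>0$ such that
\[
\|v(F)\|\leq K\,m(F)\qquad\text{for all }F\in\cB\cap\cH^\perp.
\]
\end{lemma}
\begin{proof}
Applying $h^0$ to \eqref{eq:level} shows that each simple object of $\cH$ is a composition factor of $h^0(G')$. This proves the first assertion.

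Let $F\in\cB\cap\cH^\perp$, and put $A=f_*F$ and $m=m(F)$. The constants implied by $O(m)$ below do not depend on $F$.
By \eqref{eq:level}, $\cA\subseteq\mathrm D^{\geq-b}$ for some $b$.
Any $B\in\Db(X)$ receives a morphism from a perfect $P$ with cone in $\mathrm D^{\leq-b-1}$, and then $\Hom(B,A)\subseteq\Hom(P,A)$. Thus
\begin{equation}\label{eq:masshom}
\dim\Hom(B,A)=O(m)\qquad\text{for each fixed }B\in\Db(X).
\end{equation}

By Theorem \ref{thm:chou}(i), there is an exact sequence $0\to C\to F\to T\to0$ in $\cB$ with $C\in{}^\perp\cH$ and $T\in\cH$.
Both $C$ and $F$ lie in $(\cN^{\leq0})^\perp$, and $C\in{}^\perp(\cN^{\geq0})$.

We construct $C=C_0\to C_1\to\dots\to C_d$ by
\[
C_{k+1}:=\cone\bigl(\Hom(G_k,C_k)\otimes G_k\to C_k\bigr),
\]
where the objects $G_k$ are chosen successively, independently of $F$, as follows.
The object $C_k$ is an iterated extension of $C\in\cB$ and copies of $G_l[1]$ with $l<k$.
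So there is an integer $q_k$, independent of $F$, with $C_k\in(\cN^{\leq q_k})^\perp$.
By (T2), choose $G_k\in{}^\perp(\cN^{\geq q_k})$ with $f_*G_k\simeq f_*G'$.

Lemma \ref{lem:hom} gives $\Hom(G_k,C_k)=\Hom(f_*G',f_*C_k)$.
Starting from \eqref{eq:masshom}, induction on $k$ now shows that $\dim\Hom(B,f_*C_k)=O(m)$ for each fixed $B$.
Hence $Q:=\fib(C\to C_d)$ is an iterated extension of $O(m)$ objects from the list $G_0,\dots,G_{d-1}$.

Moreover, $\Hom(f_*G',-)$ kills each morphism $f_*C_k\to f_*C_{k+1}$.
By \eqref{eq:level} and Lemma \ref{lem:ghost}(i), the morphism $A\to f_*C_d$ is zero, so $f_*Q\to A$ has a section.
The morphism $Q\to C$ factors through $Q':=t^{\geq1}Q$.
By Lemma \ref{lem:hom}, the section lifts to a morphism $C\to Q'$, and the composite $C\to Q'\to C$ is the identity.
Thus $C$ is a direct summand of $Q'$.

The function $\sum_{i\leq1}\operatorname{length}h^i(-)$ is finite and subadditive in triangles, so its value on $Q$ is $O(m)$.
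In particular, $t^{\leq0}Q$ is an iterated extension of $O(m)$ shifts of simple objects of $\cH$.
Since $h^0(F)=0$, we also have
\[
T\subseteq h^1(C)\subseteq h^1(Q')=h^1(Q),
\]
so $T$ has length $O(m)$.

Fix $E\in\cD$. The function $\sum_i\dim\Hom(E,-[i])$ is subadditive and invariant under shifts, and it is finite because $Y$ is smooth and projective.
By the above it is $O(m)$ on $Q$, $t^{\leq0}Q$ and $T$, and therefore on $Q'$, $C$ and $F$.
So $|\chi(E,F)|=O(m)$. Letting the class of $E$ run through a basis of $\mathrm K_\num(Y)$ finishes the proof.
\end{proof}

\subsection{Deformation of the central charge}

\begin{proof}[Proof of Theorem \ref{thm:main4}]
(iii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (ii): Choose $(W,\mathcal Q)\in\Stab_\num(Y)$ at slicing distance less than $1/4$ from $\sigma^\sharp_\cH$. Then $\cH\subseteq\mathcal Q([3/4,5/4])$.
By the support property, $|W|$ has a positive lower bound on semistable objects.
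Hence the additive function $-\Re W$ has a positive lower bound on the nonzero objects of $\cH$. This gives both parts of (ii).

(ii) $\Rightarrow$ (iii): With Lemma \ref{lem:estimate} available, we can follow \cite[Section 5.2]{Cho26}.
There are finitely many simple objects $S_i\in\cH$, and by (ii) the convex hull of the lattice points $v(S_i)$ avoids $0$.
So there is a real linear form $\eta$ on $\mathrm K_\num(Y)$ with $\eta(T)\geq\|v(T)\|>0$ for all nonzero $T\in\cH$. Set
\[
Z_0:=Z\circ f_*,\qquad Z_\epsilon:=Z_0-\epsilon\eta,\qquad u:=\epsilon K\|\eta\|,
\]
and take $\epsilon>0$ with $u<1/4$.
For $E\in\cB$, let $T_E\in\cH$ be its torsion part, so that $E/T_E\in\cH^\perp$. Lemma \ref{lem:estimate} gives
\begin{equation}\label{eq:bounds}
\|v(E)\|\leq\eta(T_E)+Km(E),\qquad|\epsilon\eta(E/T_E)|\leq u\,m(E).
\end{equation}

If $\Im Z_\epsilon(E)=0$, then $-Z_0(E)=m(E)$, and so
\[
-Z_\epsilon(E)\geq(1-u)m(E)+\epsilon\eta(T_E).
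\]
Thus $Z_\epsilon$ is a stability function on $\cB$. For such $E$ we also get $\|v(E)\|\leq K_\epsilon|Z_\epsilon(E)|$, where $K_\epsilon:=\max\{2K,1/\epsilon\}$.

By \cite[Corollary 3.6]{Bay19}, an object $E\in\cB$ has a Harder--Narasimhan filtration if its subobjects $E'$ with $\Re Z_\epsilon(E')<\max\{0,\Re Z_\epsilon(E)\}$ have only finitely many classes.
The inclusion $f_*E'\subseteq f_*E$ gives $m(E')-\Re Z_0(E')\leq m(E)-\Re Z_0(E)$, by \cite[Lemma 5.5]{Bay19}. Also $T_{E'}\subseteq T_E$. Therefore
\[
\Re Z_\epsilon(E')\geq(1-u)m(E')-m(E)+\Re Z_0(E)-\epsilon\eta(T_E).
\]
This bounds $m(E')$, and then $\|v(E')\|$ by \eqref{eq:bounds}. So Harder--Narasimhan filtrations exist.

Let $E$ be $Z_\epsilon$-semistable of phase $\phi<1$. Then $E\in\cH^\perp$.
By Theorem \ref{thm:chou}(ii) and \eqref{eq:bounds}, its $\sigma^\sharp_\cH$-Harder--Narasimhan factors $F_1,\dots,F_r$ satisfy
\[
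|Z_\epsilon(F_i)-Z_0(F_i)|\leq u|Z_0(F_i)|.
\]
Their phases for $Z_\epsilon$ and $Z_0$ thus differ by at most $\delta:=\pi^{-1}\arcsin u$.
Since $F_1$ is a subobject and $F_r$ a quotient of $E$, all their $Z_0$-phases lie in $[\phi-\delta,\phi+\delta]$. It follows that
\[
|Z_\epsilon(E)|\geq(\cos\pi\delta-u)\,m(E)\geq m(E)/2\geq\|v(E)\|/(2K).
\]

Hence $\sigma_\epsilon:=(Z_\epsilon,\cB)$ satisfies the support property with constant $K_\epsilon$.
The heart is fixed and this constant is locally bounded in $\epsilon>0$, so the family is continuous \cite[Lemma 2.9]{Bay19}.
Finally, the semistable objects of phase $1$ are the same for $\sigma_\epsilon$ and $\sigma^\sharp_\cH$.
The two slicings are therefore at distance at most $\delta$, which tends to $0$ with $\epsilon$.
\end{proof}

\begin{corollary}\label{cor:boundary}
Let $f\colon Y\to X$ be a projective resolution of a projective variety with rational singularities, whose exceptional locus has dimension one.
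Let $\sigma\in\Stab_\num(X)$ have a mass--Hom bound.
Then the conditions of Theorem \ref{thm:main4} hold for every shift of $\Coh(Y)\cap\ker f_*$.
If $f$ is the minimal resolution of an ADE surface, they hold for every $\cH\in\hb(\ker f_*)$.
\end{corollary}
\begin{proof}
Here $f_*$ is a Verdier localization and $\Coh(Y)\cap\ker f_*$ is a bounded heart \cite[Section 4.1]{Cho26}.
Its nonzero objects have one-dimensional support, so the degree with respect to an ample divisor is a positive, integer-valued additive function on them. This proves condition (ii) for its shifts.
In the ADE case, every bounded heart on $\ker f_*$ is the image of this one under an autoequivalence of $\Db(Y)$ \cite[Theorem 5.4]{Cho26}, and autoequivalences preserve condition (ii).
\end{proof}

\begin{thebibliography}{BPPW22}
\bibitem[Arr26]{Arr26} \emph{Homotopy realization of hyperplane arrangements in stability manifolds of projective varieties}, arXiv:2612.26741.
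\bibitem[Bay19]{Bay19} A. Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. 375 (2019).
\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BKS18]{BKS18} A. Bondal, M. Kapranov, V. Schechtman, \emph{Perverse schobers and birational geometry}, Selecta Math. 24 (2018).
\bibitem[BNP17]{BNP17} D. Ben-Zvi, D. Nadler, A. Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017).
\bibitem[BPPW22]{BPPW22} N. Broomhead, D. Pauksztello, D. Ploog, J. Woolf, \emph{Partial compactification of stability manifolds via massless semistable objects}, arXiv:2208.03173.
\bibitem[Bri07]{Bri07} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
\bibitem[Che26]{Che26} Y. Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.
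\bibitem[Cho26]{Cho26} T.-Y. Chou, \emph{Stability manifolds and resolutions of singularities}, arXiv:2611.21297.
\bibitem[Dri04]{Dri04} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).
\bibitem[Efi20]{Efi20} A. Efimov, \emph{Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. 22 (2020).
\bibitem[Fio21]{Fio21} L. Fiorot, \emph{$n$-quasi-abelian categories vs $n$-tilting torsion pairs}, Doc. Math. 26 (2021).
\bibitem[HLR25]{HLR25} D. Halpern-Leistner, A.-A. Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.
\bibitem[IY20]{IY20} O. Iyama, D. Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot--Guo--Keller}, Amer. J. Math. 142 (2020).
\bibitem[KL15]{KL15} A. Kuznetsov, V. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).
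\bibitem[KLP26]{KLP26} A. Kuznetsov, S. Liu, A. Perry, \emph{Inducing t-structures on semiorthogonal components}, arXiv:2606.26193.
\bibitem[KV88]{KV88} B. Keller, D. Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. 40 (1988).
\bibitem[Lan26]{Lan26} P. Lank, \emph{Bondal--Orlov localization for klt type singularities}, arXiv:2612.37725.
\bibitem[LC07]{LC07} J. Le, X.-W. Chen, \emph{Karoubianness of a triangulated category}, J. Algebra 310 (2007).
\bibitem[LLL$^+$26]{LLL26} C. Li, Z. Liu, Z. Liu, E. Macr\`i, A. Perry, P. Stellari, X. Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.
\bibitem[Nee92]{Nee92} A. Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).
\bibitem[Nee10]{Nee10} A. Neeman, \emph{Some adjoints in homotopy categories}, Ann. of Math. 171 (2010).
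\bibitem[Rou08]{Rou08} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).
\bibitem[SNC26]{SNC26} \emph{A crepant categorical resolution for simple normal crossing varieties}, arXiv:2612.35779.
\bibitem[SS26]{SS26} Y. Shen, T. Sun, \emph{The Bondal--Orlov localization conjecture holds for threefolds}, arXiv:2608.22539.
\bibitem[Tho97]{Tho97} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
\end{thebibliography}
\end{document}
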